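# Instability of magnetic field in causally rotating plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic field of a bounded plasma that rotates rigidly in vacuum, inside the light cylinder, is studied using the full Maxwell equations and the covariant Ohm law. For a column of radius $R$ and angular velocity $\Omega$, a necessary and sufficient instability condition is derived for the modes with $m\neq0$ and $|k_z|>|m|\Omega$, where $m$ is the angular momentum projection. It does not involve the conductivity $\sigma$. It shows that the column is unstable for every $\Omega>0$ and every $\sigma>0$, without a confining mirror. At slow rotation the growth rate is proportional to $\exp[-2/(\Omega R)^2]$, and its prefactor is computed. In contrast, an axially symmetric drop of moderate size and conductivity is proved to have no growing modes. Typical quark-gluon plasma parameters fall in this stable range.

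## I. Introduction

The quark-gluon plasma formed in non-central heavy-ion collisions carries both a strong magnetic field and large vorticity [1,2]. Das and Tuchin [3] asked whether the rotation can make the field grow. For a uniform, rigidly rotating plasma filling all space they found growth when $(k_\perp^2+k_z^2)^{1/2}<|m|\Omega$, with $m$ the projection of the total angular momentum. The radial profile $J_m(k_\perp\rho)$ of $B_z$ in such a mode has its turning point at $|m|/k_\perp>1/\Omega$. The growth therefore occurs where the plasma would move faster than light. More recently, Tuchin [4] computed photon emission and absorption by a plasma cylinder inside the light cylinder, and argued that the waves with $\omega<m\Omega$ grow exponentially.

Amplification of such waves by a rotating absorber is the Zel'dovich effect [5–7]. It produces a growing mode only if the amplified wave is retained. This can be arranged with a mirror or a resonator [6,8,9], or with a second body [10]. A single slowly rotating cylinder was found in [10] to be stable against $z$-independent quasi-static perturbations. For rotating black strings, Cardoso and Lemos [11] observed that momentum along the axis can replace the mirror. To our knowledge, the electromagnetic stability of a causally rotating conductor in open vacuum has not been determined.

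We start from

$$\nabla\times\mathbf B=\mathbf J+\partial_t\mathbf E,\quad \nabla\cdot\mathbf E=\varrho,\quad \nabla\cdot\mathbf B=0,\quad \nabla\times\mathbf E=-\partial_t\mathbf B, \tag{1}$$

and the covariant Ohm law [6,12]

$$\mathbf J=\varrho\mathbf v+\mathbf j,\qquad \mathbf j=\sigma\gamma\,[\mathbf E+\mathbf v\times\mathbf B-\mathbf v(\mathbf v\cdot\mathbf E)]. \tag{2}$$

Here $\mathbf v=\Omega\rho\,\hat{\boldsymbol\phi}$ and $\gamma=(1-v^2)^{-1/2}$. The conductivity $\sigma$ is axially symmetric and vanishes outside the plasma. As in [3], the flow is prescribed and the valence charges are omitted. Unlike [3], we keep the induced charge $\varrho$ and its convection current, and we confine the plasma to $\rho\le R$ with $V\equiv\Omega R<1$. We obtain the following results.

1. For a column with any conductivity profile, a mode with $m\ne0$ and $|k_z|>|m|\Omega$ grows if and only if the explicit condition (20) holds. In [3] all these modes are stable.
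2. For $|m|=1$ the condition holds in a band of $k_z$ at every $\Omega>0$. The growth rate at slow rotation is given by (27).
3. For $V\le1/2$ and $\sigma\gamma^2\rho\le2$, the harmonics $|m|\ge2$ of the column are stable at all $k_z$.
4. A drop that fits inside a sphere of radius $2/(3\Omega)$ and obeys $\sigma\gamma^2\rho\le1$ has no growing mode at all.

Section II derives the integral identities on which the analysis rests. The modes of the column are constructed in Sec. III, the instability condition is proved in Sec. IV, and the growth rate is computed in Sec. V. Section VI treats the drop and the quark-gluon plasma. Section VII contains the discussion.

## II. Evolution equations and integral identities

We measure lengths in units of $R$, so that $\Omega=V$. Consider fields whose cylindrical components are proportional to $e^{im\phi-i\omega t}$. A *growing mode* is a nonzero solution with $\Gamma\equiv\operatorname{Im}\omega>0$ and finite energy (per unit length, for a column). Complex conjugation reverses $m$ and preserves $\Gamma$, so we take $m\ge0$. Define, both inside and outside the plasma,

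$$s=-i(\omega-m\Omega),\qquad \mathbf e=\mathbf E+\mathbf v\times\mathbf B,\qquad \mathbf h=\mathbf B-\mathbf v\times\mathbf E .$$

Note that $\operatorname{Re}s=\Gamma$. Any vector $\mathbf a$ with this angular dependence obeys $\nabla\times(\mathbf v\times\mathbf a)=\mathbf v\,\nabla\cdot\mathbf a-im\Omega\,\mathbf a$. Equations (1) and (2) thus become

$$\nabla\times\mathbf e=-s\mathbf B,\qquad \nabla\times\mathbf h=s\mathbf D,\qquad \mathbf D\equiv\mathbf E+\mathbf j/s . \tag{3}$$

These equations include any convected surface charge. The tangential components of $\mathbf e,\mathbf h$ and the normal components of $\mathbf D,\mathbf B$ are continuous across the plasma surface.

Let $\mathcal P=\hat{\boldsymbol\phi}\cdot(\mathbf E^*\times\mathbf B)$, and let $\mathbf B_p$ be the part of $\mathbf B$ orthogonal to $\hat{\boldsymbol\phi}$. The energy density in the rotating frame and the Joule heat are represented by

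$$\mathcal H=|\mathbf E|^2+|\mathbf B|^2-2v\operatorname{Re}\mathcal P=|\mathbf e|^2+|B_\phi|^2+(1-v^2)|\mathbf B_p|^2,\qquad Q=\mathbf j^*\cdot\mathbf e\ge0 . \tag{4}$$

Inside the light cylinder $\mathcal H$ is positive definite. For an axially symmetric region with outward normal $\mathbf n$, Eq. (3) gives

$$\operatorname{Re}\oint(\mathbf e^*\times\mathbf h)\cdot\mathbf n\,dS=-\int(\Gamma\mathcal H+Q)\,d^3r . \tag{5}$$

For $m\ge1$ we introduce the potentials $\Psi=i\rho E_\phi/m$ and $\chi=-i\rho B_\phi/m$. Applying the identity $im\,\mathbf a=\nabla(\rho a_\phi)-\rho\,\hat{\boldsymbol\phi}\times(\nabla\times\mathbf a)$ to $\mathbf e$ and $\mathbf h$ yields

$$-\nabla\Psi=\mathbf e+\frac{is\rho}{m}\hat{\boldsymbol\phi}\times\mathbf B,\qquad \nabla\chi=\mathbf h-\frac{is\rho}{m}\hat{\boldsymbol\phi}\times\mathbf D . \tag{6}$$

Since $\mathbf D$ and $\mathbf B$ are divergence free,

$$T\equiv\oint(-D_n^*\Psi+B_n^*\chi)\,dS=\int\Big[\mathcal H+\frac{Q}{s^*}-\frac{2is\rho}{m}\operatorname{Re}\,\hat{\boldsymbol\phi}\cdot(\mathbf D^*\times\mathbf B)\Big]d^3r . \tag{7}$$

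We need three consequences of (7). The first is immediate:

$$\operatorname{Re}(s^*T)=\int(\Gamma\mathcal H+Q)\,d^3r . \tag{8}$$

Second, in a vacuum region $T=\int[\,|\mathbf E|^2+|\mathbf B|^2-(2\omega\rho/m)\operatorname{Re}\mathcal P\,]\,d^3r$. For a nonzero field this implies

$$\operatorname{Im}(T/\omega)<0\qquad(\text{vacuum},\ \Gamma>0). \tag{9}$$

The third concerns a region inside the light cylinder and frequencies with $0\le\operatorname{Re}\omega\le m\Omega$. Write $s=|s|e^{i\theta}$, $u=\rho\operatorname{Re}\omega/m\in[0,v]$ and $\epsilon=\sigma\gamma\rho/m$. We use $\hat{\boldsymbol\phi}\cdot(\mathbf j^*\times\mathbf B)=\sigma\gamma(\mathcal P-v|\mathbf B_p|^2)$ and drop the non-negative term $\Gamma Q/|s|^2$, obtaining

$$\operatorname{Re}T\ge\int\Big\{|\mathbf E|^2+|\mathbf B|^2-2\epsilon v\sin\theta\cos\theta\,|\mathbf B_p|^2-2\operatorname{Re}\big[(u-\epsilon\sin\theta\,e^{i\theta})\mathcal P\big]\Big\}d^3r .$$

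As $|\mathcal P|\le|\mathbf E||\mathbf B_p|$, the integrand is non-negative provided

$$u^2+\epsilon^2\sin^2\theta+2\epsilon(v-u)\sin\theta\cos\theta\le1 .$$

The left side is convex in $u$. At $u=v$ it is at most $v^2+\epsilon^2$. At $u=0$ it is at most $(\epsilon\sin\theta+v\cos\theta)^2\le v^2+\epsilon^2$. The inequality $v^2+\epsilon^2\le1$ is the same as $\sigma\gamma^2\rho\le m$. Therefore

$$\operatorname{Re}T\ge0\qquad\text{if}\quad \sigma\gamma^2\rho\le m\quad\text{and}\quad 0\le\operatorname{Re}\omega\le m\Omega . \tag{10}$$

## III. The eigenmodes of a plasma column

Let $\sigma(\rho)$ be continuously differentiable and strictly positive for $0\le\rho\le1$, and zero beyond. We take $m\ge1$ and fields proportional to $e^{ikz}$. By reflection symmetry we may assume $k\equiv k_z\ge0$. Volume integrals now mean $\int\rho\,d\rho$. A mode is characterized by the vector $X=(E_\rho,B_\rho)^T$ just outside the surface.

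In the vacuum, $\mathbf F^\eta=(\mathbf E+i\eta\mathbf B)/\sqrt2$ with $\eta=\pm1$ satisfies $\nabla\times\mathbf F^\eta=\eta\omega\mathbf F^\eta$. The decaying solution has $F^\eta_z\propto K_m(x\rho)$, where $x=\sqrt{k^2-\omega^2}$ and $\operatorname{Re}x>0$. Put

$$\zeta=\frac{K_{m-1}(x)}{xK_m(x)},\qquad p=-\frac{xK_m'(x)}{K_m(x)}=m+x^2\zeta .$$

At $\rho=1$ the other components are $F^\eta_\rho=i(kp-\eta\omega m)F^\eta_z/x^2$ and $F^\eta_\phi=(km-\eta\omega p)F^\eta_z/x^2$. Hence $(\Psi,-\chi)^T=S_{\rm out}X$, where $S_{\rm out}$ is diagonal in the orthonormal helicity basis with the eigenvalues

$$S_\eta(\omega)=\frac{km-\eta\omega p}{m(kp-\eta\omega m)}=\frac{m-\eta\omega(k+\eta\omega)\zeta}{m\,[m+k(k+\eta\omega)\zeta]} . \tag{11}$$

For the exterior region $T=X^\dagger S_{\rm out}X$. By (9), the denominator in (11) has no zeros for $\Gamma>0$, and $\operatorname{Im}(S_\eta/\omega)<0$ there. The large-$x$ expansion of $K_m$ gives

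$$\operatorname{Re}(S_\eta/s)\to\frac1{k^2+m^2}\qquad\text{as }|s|\to\infty,\ \operatorname{Re}s\ge0 . \tag{12}$$

Inside the plasma, each $X$ determines a unique solution regular on the axis. We write $(-\Psi,\chi)^T=S_{\rm in}(s)X$, so that $T=X^\dagger S_{\rm in}X$ for the interior. Appendix A shows that $S_{\rm in}$ is analytic in a neighborhood of $\operatorname{Re}s\ge0$, and that

$$S_{\rm in}(0)=\operatorname{diag}(0,\,1/N). \tag{13}$$

Here $N=\gamma^2\chi_0'(1)$, and $\chi_0$ is the regular solution of

$$\frac1\rho(\rho\gamma^2\chi_0')'=\Big(\frac{m^2}{\rho^2}+\gamma^2k^2\Big)\chi_0,\qquad \chi_0(1)=1 .$$

Equivalently,

$$N=\min_{\chi(1)=1}\int_0^1\Big[\gamma^2\chi'^2+\Big(\frac{m^2}{\rho^2}+\gamma^2k^2\Big)\chi^2\Big]\rho\,d\rho\ \ge\ m . \tag{14}$$

The last inequality follows by setting $\gamma=1$ and $k=0$ in the integrand. Matching the two regions gives the exact dispersion relation

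$$\det M(s)=0,\qquad M=S_{\rm in}+S_{\rm out}. \tag{15}$$

## IV. The instability condition

In this section $k>m\Omega$, unless stated otherwise. Then $M$ is analytic at $s=0$ and $M(0)$ is Hermitian. We write

$$M(s)=M(0)+sP(s),\qquad P=P_{\rm in}+P_{\rm out},$$

and first show that $P$ has a positive Hermitian part.

For the interior, $B_\rho(1)=\int\mathbf B\cdot\nabla(\chi_0e^{im\phi+ikz})^*\rho\,d\rho$, up to the common phase factor. The Cauchy–Schwarz inequality, together with (4) and (14), gives $\int\mathcal H\rho\,d\rho\ge|B_\rho(1)|^2/N=X^\dagger S_{\rm in}(0)X$. Equation (8) then implies

$$\operatorname{Re}X^\dagger P_{\rm in}X\ge\frac1{|s|^2}\int Q\,\rho\,d\rho>0\qquad(\operatorname{Re}s\ge0,\ s\ne0,\ X\ne0). \tag{16}$$

The integral is positive because $Q\equiv0$ forces $\mathbf e=0$, and hence $\mathbf B=\mathbf E=0$ by (3).

For the exterior, $-S_\eta/\omega$ maps the upper half-plane into itself. On the interval $-k<\omega<k$ it is real and analytic apart from a pole at $\omega=0$, since $p>m$ there. It therefore has the Nevanlinna representation [13]

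$$-\frac{S_\eta(\omega)}{\omega}=\beta_0+\beta\omega+\int\Big(\frac1{t-\omega}-\frac t{1+t^2}\Big)d\nu(t),$$

with real $\beta_0$, $\beta\ge0$, and a positive measure $\nu$ supported on $\{0\}\cup\{|t|\ge k\}$. It follows that

$$\operatorname{Re}\frac{S_\eta(\omega)-S_\eta(m\Omega)}{s}=\beta\Gamma+\int\frac{t}{t-m\Omega}\,\frac{\Gamma}{|t-\omega|^2}\,d\nu(t)\ge0, \tag{17}$$

because $t/(t-m\Omega)\ge0$ on the support of $\nu$.

Let $c(s)$ be the smallest eigenvalue of the Hermitian part of $P(s)$. By (16) and (17), $c(s)>0$ for $\operatorname{Re}s>0$, and $c(s)$ stays bounded away from zero as $s$ approaches any nonzero point of the imaginary axis. By (12) the same is true as $s\to+\infty$.

Next we evaluate $M(0)$. From here to the end of the section, $p$ and $\zeta$ are taken at $x=\sqrt{k^2-m^2V^2}$. Equation (11) gives $S_\eta=(k-\eta Vp)/(kp-\eta m^2V)$. Both diagonal entries of $S_{\rm out}$ in the basis $(E_\rho,B_\rho)$ equal $(S_++S_-)/2$. With (13) we find

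$$\operatorname{tr}M(0)=\frac1N+\frac{2px^2}{k^2p^2-m^4V^2}>0,\qquad \det M(0)=\frac{k^2-V^2p^2+px^2/N}{k^2p^2-m^4V^2}. \tag{18}$$

If $\det M(0)\ge0$, then $M(0)$ is non-negative. Hence $\operatorname{Re}(X^\dagger MX/s)>0$ for $\operatorname{Re}s>0$ and $X\neq0$, and there is no growing mode.

Suppose instead that $\det M(0)<0$. In a suitable orthonormal basis $M(0)=\operatorname{diag}(-\mu_1,\mu_2)$ with $\mu_{1,2}>0$. Then $\det M=s^2(P_{22}+\mu_2/s)(g-\mu_1/s)$, where

$$g(s)=P_{11}-\frac{P_{12}P_{21}}{P_{22}+\mu_2/s}.$$

The function $g$ is the quadratic form of $P+\operatorname{diag}(0,\mu_2/s)$ on the vector $(1,-P_{21}/(P_{22}+\mu_2/s))^T$. Thus $\operatorname{Re}g\ge c(s)$, and (15) becomes

$$s=\Phi(s),\qquad \Phi\equiv\mu_1/g, \tag{19}$$

where $\Phi$ is an analytic map of the right half-plane into itself.

We now use Wolff's theorem [14]. If such a map has no fixed point, then either $\operatorname{Re}\Phi(s)\ge\operatorname{Re}s$ for all $s$, or there is a real $\alpha$ such that $\operatorname{Re}[\Phi(s)-i\alpha]^{-1}\ge\operatorname{Re}[s-i\alpha]^{-1}$ for all $s$. The second alternative implies $\Phi(i\alpha+\delta)\to i\alpha$ as $\delta\to0^+$. Each possibility fails:

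- The first is impossible because $|\Phi|\le\mu_1/c$ is bounded as $s\to+\infty$.
- The second, with $\alpha\ne0$, would make $\operatorname{Re}g(i\alpha+\delta)$ tend to zero, contrary to $\operatorname{Re}g\ge c$.
- The second, with $\alpha=0$, would make $g$ unbounded at $s=0$, whereas $g(s)\to P_{11}(0)$.

So (19) has a solution. It is unique by the Schwarz lemma, since $\Phi$ is not the identity.

The Bessel recurrences give $p^2-m^2=x^2K_{m-1}K_{m+1}/K_m^2$. Inserting this in (18) and restoring units, we arrive at the main result. *For $m\ne0$ and $|k_z|>|m|\Omega$, the column has a growing mode if and only if*

$$\boxed{\;(\Omega R)^2\,\frac{K_{m-1}(x)K_{m+1}(x)}{K_m(x)^2}>1+\frac pN\;},\qquad x=R\sqrt{k_z^2-m^2\Omega^2}, \tag{20}$$

*and it then has exactly one.* Neither the magnitude nor the profile of $\sigma$ enters (20). This is an instance of the Kelvin–Tait–Chetaev principle, by which dissipation destabilizes a state whose energy is indefinite [15].

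For $m=1$, condition (20) reads $V^2\zeta\,(1+p)>1+p/N$. Since $N\ge1$, it holds whenever $V^2\zeta>1$. The bounds $xK_1<1$ and $K_0>\ln(2/x)-\gamma_E$, with $\gamma_E$ Euler's constant, show that every mode in the band

$$0<R\sqrt{k_z^2-\Omega^2}\le2e^{-\gamma_E}\,e^{-1/(\Omega R)^2} \tag{21}$$

is unstable. *The column is thus unstable at every angular velocity and every conductivity.*

As $V\to0$, condition (20) can hold only at small $x$, because $K_0K_2/K_1^2$ is bounded away from $x=0$. First-order perturbation theory in (14), about $\chi=\rho$, gives

$$N=1+\tfrac14(V^2+k^2)+O(V^4)\qquad(m=1,\ k=O(V)). \tag{22}$$

The true edge of the band is therefore at $x=x_c[1+O(V^2)]$, where

$$x_c=2e^{1/4-\gamma_E}\,e^{-1/V^2}. \tag{23}$$

The higher harmonics require relativistic rotation. The function $K_m$ is log-convex in $m$. For $m\geq2$ this gives $p^2\ge m^2+x^2$ and $1/\zeta\ge2(m-1)+x^2\zeta$, whence

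$$K_{m-1}K_{m+1}/K_m^2=\zeta(2m+x^2\zeta)\le m/(m-1).$$

The integrand of (14) equals $\gamma^2[\chi'^2+(m^2/\rho^2+x^2)\chi^2]$. The trial function $\chi=\rho^{\sqrt{m^2+x^2}}$ then yields $N\le p/(1-V^2)$. Consequently (20) requires

$$V^2>\frac{2m-2}{2m-1}\ge\frac23\qquad(m\ge2). \tag{24}$$

Conversely, each harmonic does become unstable for $V$ close enough to 1. Indeed, as $x\to0$ condition (20) becomes $V^2m/(m-1)>1+m/N$, and $N\to\infty$ as $V\to1$. A bounded $N$ would keep $\chi_0\ge1/2$ on a fixed interval adjoining $\rho=1$, over which $\int\gamma^2d\rho$ diverges.

Appendix B treats the remaining range $k\le m\Omega$ for $m\geq2$. Combined with (24), it shows that *a harmonic $|m|\ge2$ is stable at all $k_z$ if $\Omega R\le1/2$ and $\sigma\gamma^2\rho\le|m|$.*

## V. Growth rate at slow rotation

Let $m=1$, keep a uniform $\sigma$ fixed, and let $V\to0$. The unstable branch continues below $k=\Omega$, and we follow it to $k=V(1-yV^2)$ with fixed $y>0$.

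By (13) and Appendix A,

$$S_{\rm in}=\operatorname{diag}(0,1/N)+s\operatorname{diag}(1/\sigma,\ \sigma/4)+O\big(|s|(|s|+k+V)\big). \tag{25}$$

We look for a root with $x=O(e^{-1/V^2})$. Up to exponentially small terms, $\omega=k$, $\zeta=\ell\equiv\ln(2/x)-\gamma_E$, $S_-=1$ and $1-S_+=4k^2\ell/(1+2k^2\ell)$.

Let $n_+$ be the unit vector of positive helicity. Equation (15) becomes $(1-S_+)\,n_+^\dagger(1+S_{\rm in})^{-1}n_+=1$. Solving for $\ell$ with the help of (25) gives

$$k^2\ell=\frac{1+N}{2N}+\tau s\,[1+O(V)],\qquad \tau=\frac2\sigma+\frac\sigma8,\qquad s=iyV^3 .$$

Using (22), we obtain the value

$$\ell_0=\frac1{V^2}-\frac14+2y+O(V^2)+i\tau yV\,[1+O(V)], \tag{26}$$

with real error terms. In the disc $|\ell-\ell_0|\le V^3$ the neglected terms are analytic in $\ell$ and of order $e^{-1/V^2}$. By Rouché's theorem the exact dispersion relation has one root in this disc, and it has $\operatorname{Re}x>0$.

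Since $\omega=\sqrt{k^2-x^2}$, we have $\Gamma=-\operatorname{Im}x^2/(2k)$ to exponential accuracy. This equals $\tau x_c^2\,ye^{-4y}[1+O(V)]$. In ordinary units,

$$\Gamma=4e^{1/2-2\gamma_E}\Big(\frac{2}{\sigma R^2}+\frac\sigma8\Big)\,y\,e^{-4y}\;e^{-2/(\Omega R)^2}\,[1+O(\Omega R)]. \tag{27}$$

The two terms in parentheses come from charge relaxation and from eddy currents. The rate (27) peaks at $y=1/4$, where its numerical coefficient is $e^{-1/2-2\gamma_E}\approx0.19$. It vanishes to all orders in $\Omega R$, so an expansion in the angular velocity cannot detect it.

## VI. Stability of a rotating quark-gluon plasma drop

Now let $\sigma(\rho,z)\ge0$ be any bounded profile supported inside the sphere $r=R$, and assume

$$\Omega R\le\tfrac23,\qquad \sigma\gamma^2\rho\le1 . \tag{28}$$

Suppose that a growing mode exists. Outside the sphere we expand it in outgoing multipoles and describe each one by its impedance, as in antenna theory [16]. With $R=1$, define

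$$\Lambda_l=-\omega\,\xi_l'(\omega)/\xi_l(\omega),\qquad \xi_l(z)=z\,h_l^{(1)}(z),$$

regarded as a function of $\lambda=-i\omega$. It is real for real $\lambda$ and equals $l$ at $\lambda=0$. Appendix C shows that

$$\mathcal F\equiv\operatorname{Re}\oint(\mathbf e^*\times\mathbf h)_r\,dS=\sum_l a_l\operatorname{Re}(s^*\Lambda_l)+\Gamma V\,\Xi, \tag{29}$$

$$T_{\rm out}=\sum_l a_l\Lambda_l+\frac\omega m\,\Xi\qquad(m\ge1). \tag{30}$$

Here $a_l\ge0$ measures the strength of the multipole $l$, and $\Xi$ is real with $|\Xi|\le\sum_la_lb_l$ for certain numbers $b_l$. The same appendix establishes three properties:

- (a) $\operatorname{Re}(d\Lambda_l/d\lambda)\ge0$ for $\Gamma\ge0$.
- (b) $l>Vb_l$.
- (c) For $m\ge1$ and real $0\le\omega\le m\Omega$, $\operatorname{Re}\Lambda_l>Vb_l$ and $\operatorname{Im}\Lambda_l\le0$.

By (5), a growing mode has $\mathcal F<0$. In particular, not all $a_l$ vanish. We exclude it by considering three cases.

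*Case $m\ge1$, $0\le\operatorname{Re}\omega\le m\Omega$.* By (a), $\operatorname{Re}\Lambda_l$ does not decrease with $\Gamma$ at fixed $\operatorname{Re}\omega$. Then (c) and (30) give $\operatorname{Re}T_{\rm out}>0$. But $T_{\rm out}=-T_{\rm in}$, and $\operatorname{Re}T_{\rm in}\ge0$ by (10).

*Case $m\ge1$, $\operatorname{Re}\omega>m\Omega$.* Let $\Lambda_l^0$ be the value at $s=0$. By (a), $(\Lambda_l-\Lambda_l^0)/s$ has a non-negative real part. Since $\operatorname{Im}s<0$, property (c) gives

$$\operatorname{Re}(s^*\Lambda_l)\ge\Gamma\operatorname{Re}\Lambda_l^0+\operatorname{Im}s\,\operatorname{Im}\Lambda_l^0>\Gamma Vb_l .$$

Thus $\mathcal F>0$.

*Case $m=0$, or $\operatorname{Re}\omega<0$.* We have $\operatorname{Re}(s^*\Lambda_l)=\operatorname{Re}(\lambda^*\Lambda_l)+m\Omega\operatorname{Im}\Lambda_l$. The first term is at least $l\Gamma$ by (a). The second either vanishes or is non-negative, because (a) implies $\operatorname{Im}\Lambda_l\ge0$ for $\operatorname{Im}\lambda>0$. By (b), again $\mathcal F>0$.

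Every case ends in a contradiction. *An axially symmetric drop obeying (28) has no growing mode, for any $m$.*

The values adopted in [3] are $\sigma=5.8$ MeV and $\Omega\le20$ MeV. For a drop within $R=6.5$ fm they give $\Omega R<0.66$ and $\sigma\gamma^2\rho<0.35$, so (28) holds. It continues to hold for any profile with $\sigma\le17$ MeV. For these parameters there are no growing modes, whereas [3] found an instability with a late onset.

## VII. Discussion and summary

Causality does not remove the rotational instability of the magnetic field, but it changes its character. In an unbounded plasma every harmonic $m\ne0$ is unstable [3]. In a column with $\Omega R\le1/2$ and $\sigma\gamma^2\rho\le2$, the only unstable non-axisymmetric harmonics are $m=\pm1$, and these are unstable at arbitrarily slow rotation. For $m\neq0$ and $|k_z|>|m|\Omega$, the criterion (20) is exact at all subluminal speeds.

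The mechanism can be read off the threshold mode, $s=0$. It carries no conduction current, and its only source is the co-rotating charge. The instability sets in when the magnetic attraction of the convection currents overcomes the Coulomb repulsion. For $m=1$ this attraction grows logarithmically as $k_z\to\Omega$. The wave is then guided by the plasma itself, much like the fundamental mode of a thin optical fiber, which has no cutoff [17]. At slow rotation the guided field extends over the exponentially large distance $R/x_c$, which suggests why a compact drop can be stable.

The result for the drop bears on the argument of [4]. With the Ohm law (2), superradiant amplification of the waves with $\omega<m\Omega$ does not produce growing modes in the range (28). Reference [4] uses the one-loop polarization tensor instead of (2), so we have not tested its amplification rates. Nor does the absence of growing modes exclude transient amplification.

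We have not included charge diffusion or a finite current relaxation time. For the column, we have not treated $m=0$, and the range $|k_z|\le|m|\Omega$ is only partly classified. The length at which a finite column first becomes unstable also remains to be found.

## Appendix A: The field inside the column

Put $\mathbf Y=s\mathbf D=s\mathbf E+\mathbf j$, which is regular at $s=0$. Equations (6) and $\nabla\cdot\mathbf B=\nabla\cdot\mathbf Y=0$ are equivalent to (3) for $s\neq0$. They give

$$\Psi'=-e_\rho-\frac{is\rho}{m}B_z,\qquad \chi'=h_\rho-\frac{i\rho}{m}Y_z,$$

$$(\rho B_\rho)'=\frac{m^2}{\rho}\chi-ik\rho B_z,\qquad (\rho Y_\rho)'=-\frac{m^2}{\rho}\Big(s+\frac\sigma\gamma\Big)\Psi-ik\rho Y_z .$$

The remaining components follow algebraically, in this order:

$$e_z=-ik\Psi+\frac{is\rho}{m}B_\rho,\qquad h_z=ik\chi-\frac{i\rho}{m}Y_\rho,\qquad E_\rho=\frac{Y_\rho-\sigma\gamma v\,h_z}{s+\sigma/\gamma},$$

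$$B_z=h_z-vE_\rho,\quad e_\rho=E_\rho+vB_z,\quad E_z=e_z+vB_\rho,\quad h_\rho=B_\rho-vE_z,\quad Y_z=sE_z+\sigma\gamma e_z .$$

For $U=(\Psi,\chi,\rho B_\rho,\rho Y_\rho)$ this is a system $\rho U'=A(\rho)U$ with $A(\rho)=A(0)+O(\rho)$. The coefficients are analytic in $s,k,\Omega$ near $\operatorname{Re}s\ge0$. The matrix $A(0)$ is diagonalizable, with the double eigenvalues $\pm m$. The finite-energy solutions are those with $U=O(\rho^m)$. They are obtained by iterating the Volterra equation for $\rho^{-m}U$, and form a two-dimensional space that depends analytically on the parameters.

The map from this space to $(Y_\rho,B_\rho)$ at $\rho=1$ is invertible for $\operatorname{Re}s\ge0$:

- If $s\ne0$, vanishing boundary data give $T=0$. Then (8) gives $Q=0$, and the field vanishes.
- If $s=0$, then $\mathbf e=-\nabla\Psi$ and $\mathbf Y=\mathbf j$, so $\int Q\rho\,d\rho=-Y_\rho^*(1)\Psi(1)$. Thus $Y_\rho(1)=0$ implies $\mathbf e=0$, $\Psi=0$ and $\mathbf h=\nabla\chi$. It follows that $\mathbf B_p=\gamma^2\mathbf h_p$, and $\nabla\cdot\mathbf B=0$ makes $\chi$ proportional to $\chi_0$. Hence $B_\rho(1)=N\chi(1)$, and $B_\rho(1)=0$ forces $\chi=0$.

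Continuity at the surface gives $Y_\rho(1)=sE_\rho(1^+)$. So $S_{\rm in}$ is analytic, and the case $s=0$ yields (13).

For uniform $\sigma$, $m=1$ and $k=\Omega=0$, both $\rho B_\rho$ and $\rho Y_\rho$ are proportional to $I_1(\kappa\rho)$ with $\kappa^2=s(s+\sigma)$. Then

$$S_{\rm in}=\frac{\kappa I_1'(\kappa)}{I_1(\kappa)}\operatorname{diag}\Big(\frac{s}{s+\sigma},\,1\Big).$$

Expanding in $s$ and using joint analyticity in $s,k,\Omega$ gives (25).

## Appendix B: Column modes with $m\ge2$ and $k\le m\Omega$

Assume $V\le1/2$ and $\sigma\gamma^2\rho\le m$. We first show that $\operatorname{Re}S_\eta>0$ for real $0\le\omega\le m\Omega$. Both $k$ and $\omega$ are then at most $m/2$. We use the recurrence $1/\zeta=2(m-1)+xK_{m-2}/K_{m-1}$.

If $\omega\le k$, then $0<\zeta\le1/m$, and the numerator and denominator in the second form of (11) are positive.

If $\omega>k$, then $x=-iq$ with $q^2=\omega^2-k^2$. The modulus $|H^{(1)}_m(q)|$ increases with $m$ by Nicholson's formula [18], so $|\zeta|\le1/(m-q)$. The sign of $\operatorname{Re}S_\eta$ is that of

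$$m^2-mq^2\operatorname{Re}\zeta-\eta\omega k(k+\eta\omega)^2|\zeta|^2 .$$

Here $mq^2|\zeta|\le m^2/2$. Also $3k+4q\le5\omega\le5m/2$, which gives $(k+\omega)|\zeta|\le4/3$. The expression is therefore at least $m^2(1-\tfrac12-\tfrac49)>0$.

For fixed $X\ne0$ consider $\Delta(s)=X^\dagger M(s)X$. It is analytic for $\operatorname{Re}s>0$ and continuous up to the imaginary axis. Indeed, $\zeta$ is finite at $x=0$ for $m\geq2$. The denominator of (11) is positive for real $|\omega|\le k$, and nonzero for real $|\omega|>k$, where $\operatorname{Im}\zeta\ne0$.

On the boundary of a large half-disc, $\Delta$ avoids the half-line $(-\infty,0]$:

- For real $\omega\in[0,m\Omega]$, $\operatorname{Re}\Delta>0$ by (10) and the bound just proved.
- For the other real $\omega$, $\operatorname{Re}(s^*S_\eta)=-\omega(\omega-m\Omega)\operatorname{Im}(S_\eta/\omega)\ge0$ by (9). Then (8) gives $\operatorname{Re}(s^*\Delta)>0$.
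- On the semicircle, $\operatorname{Re}(s^*\Delta)>0$ by (8) and (12).

By the argument principle $\Delta$ has no zeros with $\operatorname{Re}s>0$. A growing mode would produce such a zero for its own $X$, so none exists.

## Appendix C: Multipoles outside the drop

For $r\ge1$ write

$$\mathbf F^\eta=\nabla\times\nabla\times(\hat{\mathbf r}f)+\eta\omega\,\nabla\times(\hat{\mathbf r}f),\qquad f=\sum_{l\ge\max(1,m)}f_{l\eta}\,\frac{\xi_l(\omega r)}{\xi_l(\omega)}\,Y_{lm}(\vartheta,\phi).$$

On the sphere, $F^\eta_r=\sum_l l(l+1)f_{l\eta}Y_{lm}$ and the tangential part is $\nabla_S\partial_rf+\eta\omega\nabla_Sf\times\hat{\mathbf r}$. In particular, $\rho F^\eta_\phi=im\,\partial_rf-\eta\omega\sin\vartheta\,\partial_\vartheta f$. We use

$$\sin\vartheta\,\partial_\vartheta Y_{lm}=l\,c_{l+1}Y_{l+1,m}-(l+1)c_lY_{l-1,m},\qquad c_l^2=\frac{l^2-m^2}{4l^2-1},$$

and define

$$a_l=l(l+1)\sum_\eta|f_{l\eta}|^2,\qquad \Xi=2\sum_{l,\eta}\eta\,l(l+1)(l+2)\,c_{l+1}\operatorname{Im}(f^*_{l+1,\eta}f_{l\eta}).$$

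Orthogonality of the spherical harmonics gives

$$i\oint\rho\,(E_r^*E_\phi+B_r^*B_\phi)\,dS=m\sum_la_l\Lambda_l+\omega\Xi,\qquad \operatorname{Re}\oint(\mathbf E^*\times\mathbf B)_r\,dS=\sum_la_l\operatorname{Re}(\lambda^*\Lambda_l).$$

The first relation is (30). Together they give (29), because

$$\operatorname{Re}(\mathbf e^*\times\mathbf h)_r=\operatorname{Re}\big[(\mathbf E^*\times\mathbf B)_r+v(E_r^*E_\phi+B_r^*B_\phi)\big].$$

The inequality $2l(l+1)(l+2)|f_lf_{l+1}|\le l^2(l+1)|f_l|^2+(l+1)(l+2)^2|f_{l+1}|^2$ shows that $|\Xi|\le\sum_la_lb_l$ with

$$b_l=l\,c_{l+1}+(l+1)c_l,$$

where the second term is absent for the lowest $l$.

*Property (a).* The function $\Lambda_l$ is rational in $\lambda$, has no poles for $\operatorname{Re}\lambda\ge0$, and behaves as $\lambda+O(1/\lambda)$ at infinity. For real $\omega$ the Wronskian gives $\operatorname{Im}\Lambda_l=-\omega/|\xi_l|^2$, where [18]

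$$|\xi_l(\omega)|^2=\sum_{n=0}^l\frac{(2n)!\,(l+n)!}{4^n(n!)^2(l-n)!}\,\omega^{-2n}. \tag{C1}$$

Hence $\operatorname{Re}(d\Lambda_l/d\lambda)=d(\omega/|\xi_l|^2)/d\omega\ge0$ on the real $\omega$ axis. The derivative is bounded and analytic in the half-plane, so the minimum principle gives (a).

*Property (b).* For $m\ge1$ we have $c_l<1/2$, so $b_m<m/2$ and $b_l<l+\frac12$. For $m=0$ and $l\ge2$ we have $c_l<3/5$, so $b_1<3/5$ and $b_l<\frac35(2l+1)$. With $V\le2/3$, these bounds give $l>Vb_l$.

*Property (c).* The sign of $\operatorname{Im}\Lambda_l$ was found above. For $l=m=1$,

$$\operatorname{Re}\Lambda_1=1/(1+\omega^2)\ge9/13>Vb_1 .$$

For $l\ge2$ we use $\Lambda_l=l-\omega\xi_{l-1}/\xi_l$ and $\xi_l/\xi_{l-1}=(2l-1)/\omega-\xi_{l-2}/\xi_{l-1}$. By (C1), $|\xi_{l-2}|\le|\xi_{l-1}|$. Therefore

$$\operatorname{Re}\Lambda_l\ge l-\frac{\omega^2}{2l-1-\omega}.$$

If $l=m\ge2$, then $\omega\le2l/3$ and the right side is at least $7l/15>l/3>Vb_l$. If $l>m$, then $\omega\le2(l-1)/3$ and the right side exceeds $(2l+1)/3>Vb_l$. This proves (c).
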